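\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Minimal growth rates of one-relator groups and of groups of positive deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal constants in the theorem of Grigorchuk and de la Harpe on uniform exponential growth of one-relator groups. A one-relator group of exponential growth has growth rate at least $\sqrt2$ for every generating set. Only the trefoil group reaches this value, and the next value is $(1+\sqrt5)/2$. The same gap holds for all groups of positive deficiency and all finitely generated free-by-cyclic groups. For non-free one-relator groups on $n\geq3$ generators we raise the known bound $2n-3$ to the optimal bound $2n-2$. We also show that the trefoil group has the least growth rate among the groups of exponential growth of compact orientable $3$-manifolds with infinite first homology.
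\end{abstract}

\maketitle

\section{Introduction}

For a group $G$ with a finite generating set $S$, write $F_{G,S}(r)$ for the number of elements of word length at most $r$. Put
$$\omega(G,S)=\lim_{r\to\infty}F_{G,S}(r)^{1/r},\qquad \Omega(G)=\inf_S\omega(G,S).$$
The number $\Omega(G)$ is the \emph{minimal growth rate} of $G$, and the growth is \emph{uniformly exponential} when $\Omega(G)>1$. The rate $\omega(G,S)$ does not increase if we pass to a quotient of $G$, or to the subgroup generated by a part of $S$. Throughout, $\varphi=(1+\sqrt5)/2$, and $C_k$ is the cyclic group of order $k$.

A finitely presented group can have exponential growth and still satisfy $\Omega(G)=1$, as Sauer and Schesler showed for Thompson's group $V$ \cite{SS}. This cannot happen when there are few relators. Grigorchuk and de la Harpe \cite{GH} proved that one-relator groups of exponential growth grow uniformly exponentially. Wilson \cite{Wi} proved that $\Omega(G)\geq 2d-1$ if $G$ has a presentation with $d$ more generators than relators, a bound which is void for $d=1$. For free and amalgamated products the best constants were found by Mann \cite{Ma} and by Bucher and Talambutsa \cite{BT}. For one-relator groups they were, to our knowledge, unknown, and we determine them here.

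A group of positive deficiency, that is, one with a finite presentation having more generators than relators, maps onto $\Z$. It is therefore an HNN extension. If the Bass--Serre tree is not a line, then $\Omega(G)\geq\varphi$ by \cite{Ma}. The difficulty lies with semidirect products $N\rtimes\Z$, where the tree gives no information. Uniform exponential growth of such groups is studied in \cite{GH,Bu}, without sharp constants. The bound $\varphi$ really fails for them, since the trefoil group $B_3=\langle a,b\mid a^2=b^3\rangle$ has minimal growth rate $\sqrt2$. We prove that this is the only failure among groups of exponential growth.

\begin{thm}\label{thm:gap}
Let $G$ be a nontrivial finitely generated group satisfying one of the following conditions:
\begin{enumerate}
\item[(a)] $G$ has positive deficiency;
\item[(b)] $G$ has a free normal subgroup, of any rank, with quotient $\Z$;
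\item[(c)] $G$ is a subgroup of a torsion-free one-relator group.
\end{enumerate}
If $G$ is not $\Z$, $\Z^2$, the Klein bottle group or $B_3$, then $\Omega(G)\geq\varphi$.
\end{thm}

Case (a) contains all one-relator groups with at least two generators, and all knot and link groups. The group $\langle a,b\mid a^2=b^4\rangle$ has minimal growth rate $\varphi$, so both ends of the gap $(\sqrt2,\varphi)$ are attained by one-relator groups.

For a one-relator group on $n\geq 3$ generators, Wilson's bound reads $\Omega(G)\geq2n-3$. Equality holds if the relator is primitive, since $G$ is then free of rank $n-1$. The growth rates of free groups lying just above their minimum are studied by Fujiwara, Kim and Tanaka \cite{FKT}. For the other one-relator groups we gain a full unit.

\begin{thm}\label{thm:rank}
Let $G=\langle x_1,\dots,x_n\mid w\rangle$ with $n\geq3$. If $G$ is not free, then $\Omega(G)\geq2n-2$.
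\end{thm}

This is optimal for every $n$, as the free product of $C_2$ and a free group of rank $n-1$ shows.

Lower bounds for the growth of $3$-manifold groups go back to Shalen and Wagreich \cite{SW}, and a universal gap for closed manifolds is due to Di Cerbo \cite{DC}. When the first homology is infinite we identify the minimum.

\begin{thm}\label{thm:manifold}
Let $G$ be the fundamental group of a compact orientable $3$-manifold with infinite first homology. If $G$ is neither virtually nilpotent nor isomorphic to $B_3$, then $\Omega(G)\geq3/2$.
\end{thm}

So the least value in this class, apart from $1$, is $\sqrt2$. We do not claim that the second constant $3/2$ is optimal.

The proofs follow the method of \cite{BT}. One selects two or three generators, finds a free monoid by ping-pong, and counts its elements with each letter weighted by its true length. When the Bass--Serre tree is a line we use two substitutes. One is a ping-pong for affine maps, a familiar tool for solvable groups. The other is a tree inside the Cayley graph, which covers a small finite graph. Detecting free subgroups by linear algebra is an idea used in \cite{SW,Wi}. The new point is that the independent loops can be chosen to fill a Young diagram, so that they share as many edges as the sharp bound requires.

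\section{Exponential growth rate}

The first lemma is \cite[Lemma 4]{BT}, with infinitely many letters allowed. We cite \cite{BT} by the numbering of its arXiv version.

\begin{lem}\label{lem:monoid}
Suppose that elements $g_i\in G$ freely generate a free monoid, and that $g_i$ has length at most $\ell_i$ with respect to $S$. If $0<z<1$ and $\sum_i z^{\ell_i}\geq1$, then $\omega(G,S)\geq1/z$.
\end{lem}

\begin{proof}
The sum of $z^{\ell(g)}$ over $g\in G$, where $\ell$ is the word length, is at least $\sum_{m}(\sum_iz^{\ell_i})^m=\infty$. It would be finite if $z<1/\omega(G,S)$.
\end{proof}

Let $Y$ be a finite connected graph, possibly with loops and multiple edges, whose edges are oriented and labelled by elements of $S$. Reading labels defines a homomorphism $\pi_1(Y)\to G$. We call $Y$ \emph{faithful} if it is injective.

We shall check faithfulness as follows. Suppose that $\pi_1(Y)$ has rank $m$, that its image $P$ is a free group contained in a subgroup $N$ of $G$, and that $P$ spans an $m$-dimensional subspace of $H_1(N;\Q)$. Then $P$ has rank $m$, and $Y$ is faithful because free groups of finite rank are Hopfian.

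The next lemma rests on the identity behind the Ihara--Bass formula \cite{Ba}. Its last assertion is also a consequence of \cite{AHL}.

\begin{lem}\label{lem:graph}
Let $Y$ be faithful and $\lambda>1$. For a nonzero real function $f$ on the vertices put
$$\mathcal N=\sum_v f(v)^2,\qquad \mathcal D=\sum_v\deg(v)f(v)^2,\qquad \mathcal E=\sum_{\text{edges }uv}f(u)f(v).$$
If $(\lambda^2-1)\mathcal N+\mathcal D\leq2\lambda\mathcal E$, then $\omega(G,S)\geq\lambda$. In particular, if $Y$ has $V$ vertices and $E$ edges, then $\omega(G,S)\geq 2E/V-1$.
\end{lem}

\begin{proof}
Let $A$ be the adjacency matrix, in which a loop counts twice, and let $D$ be the diagonal matrix of degrees. Let $A_r$ be the matrix counting reduced paths of length $r$. Distinct reduced paths with the same endpoints have distinct labels in $G$. Hence the entries of $A_r$ are at most $F_{G,S}(r)$.

We have $A_0=I$, $A_1=A$, $A_2=A^2-D$, and $A_{r+1}=A_rA-A_{r-1}(D-I)$ for $r\geq2$. So for $0\leq z<1/\omega(G,S)$,
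$$\Big(\sum_{r\geq0}A_rz^r\Big)\big(I-zA+z^2(D-I)\big)=(1-z^2)I.$$
The second factor is symmetric, equals $I$ at $z=0$, and is invertible on the whole interval. It is therefore positive definite there. If $\omega(G,S)<\lambda$, we may take $z=1/\lambda$ and evaluate this form at $f$. This gives $(\lambda^2-1)\mathcal N+\mathcal D-2\lambda\mathcal E>0$.

For $f=1$ the hypothesis becomes $(\lambda+1)V\leq2E$, which proves the last assertion.
\end{proof}

We write $H'$ for the commutator subgroup of a group $H$.

\begin{lem}\label{lem:young}
Let $H=\langle x,y\rangle$ and $m\in\{3,4\}$. Suppose that $\dim H_1(H';\Q)\geq m$, and that any $m$ elements of $H'$ generate a free group. Then $\omega(H,\{x,y\})$ is at least $3/2$ if $m=3$, and at least $\varphi$ if $m=4$.
\end{lem}

\begin{proof}
Conjugation by $x$ and $y$ induces commuting automorphisms $\xi$ and $\eta$ of $W=H_1(H';\Q)$. The group $H'$ is the normal closure of $xyx^{-1}y^{-1}$. So the class $c$ of this element generates $W$ over $\Q[\xi^{\pm1},\eta^{\pm1}]$.

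Order the monomials $\xi^i\eta^j$, $i,j\geq0$, by degree and then lexicographically. Call $\mu$ \emph{standard} if $\mu c$ is not a linear combination of the vectors $\mu'c$ with $\mu'<\mu$. Divisors of standard monomials are standard, and the standard monomials give a basis of $W_0=\Q[\xi,\eta]c$. If $W_0$ has finite dimension, then $\xi$ and $\eta$ are bijective on it and $W_0=W$. In all cases there are at least $m$ standard monomials. The exponents $(i,j)$ of the $m$ smallest ones form a Young diagram.

Let $Y$ be the union of the boundaries of the corresponding unit squares of the plane grid. Label the horizontal edges by $x$ and the vertical edges by $y$. Then $\pi_1(Y)$ has rank $m$ and maps into $H'$. The square at $(i,j)$ has class $\xi^i\eta^jc$. These classes are independent, so $Y$ is faithful.

If $m=3$, then $V=8$ and $E=10$, and Lemma \ref{lem:graph} gives $3/2$. If $m=4$, then up to transposition the diagram has rows $(2,2)$, $(4)$ or $(3,1)$. In the first case $V=9$ and $E=12$, which gives $5/3>\varphi$.

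In the other two cases let $f=3$ at vertices of degree $2$ and $f=4$ at all other vertices. Since $\varphi^2-1=\varphi$, we need $\mathcal D\leq\varphi(2\mathcal E-\mathcal N)$. The values are as follows.
$$\begin{array}{c|c|c|c|c|c}
\text{rows}&\text{edges of types }44,\ 43,\ 33&\mathcal N&\mathcal D&\mathcal E&2\mathcal E-\mathcal N\\ \hline
(4)&7,\ 4,\ 2&132&360&178&224\\
(3,1)&5,\ 6,\ 2&125&346&170&215
\end{array}$$
Both $360/224$ and $346/215$ are less than $1.61$, hence less than $\varphi$.
\end{proof}

Finally, we shall use two published results. By \cite{LPV}, every infinite group with a finite generating set $S$ satisfies
\begin{equation}\label{eq:lpv}
\omega(G,S)\geq1+2\beta_1^{(2)}(G),
\end{equation}
where $\beta_1^{(2)}$ is the first $\ell^2$-Betti number. By \cite[Theorems 4 and 6]{Ma},
\begin{equation}\label{eq:mann}
\Omega(C_2*C_3)=\sqrt2,\qquad\Omega(C_2*C_4)=\varphi.
\end{equation}

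\section{Group actions on trees and on the plane}

The first two lemmas of this section are due to Mann \cite{Ma}. We derive them from the ping-pong lemma of \cite{BT}. Actions on trees are without inversions.

\begin{lem}\label{lem:tree}
Let $G=\langle S\rangle$ act on a tree with no invariant line. If some $y\in S$ is hyperbolic, then $\omega(G,S)\geq\varphi$.
\end{lem}

\begin{proof}
Some $x\in S$ does not preserve the axis of $y$. So $y$ and $xyx^{-1}$ have different axes. By \cite[Lemma 12]{BT}, the elements $y$ and $y'=xy^{\pm1}x^{-1}$ freely generate a free monoid for one choice of sign. The elements $y^iy'^j$ with $i,j\geq1$ then also freely generate a free monoid, and their lengths are at most $i+j+2$. At $z=1/\varphi$ we have $\sum_{i,j\geq 1} z^{i+j+2}=z^4/(1-z)^2=1$. Now apply Lemma \ref{lem:monoid}.
\end{proof}

\begin{lem}\label{lem:hnn}
Let $G$ be finitely presented and let $h\colon G\to\Z$ be onto. If $\ker h$ is not finitely generated, then $\Omega(G)\geq\varphi$.
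\end{lem}

\begin{proof}
By \cite{BS}, $G$ is an HNN extension of a finitely generated subgroup $B$ of $\ker h$, with a stable letter $t$ such that $h(t)=1$. If the Bass--Serre tree were a line, then $\ker h$ would equal $B$. So it is not a line. Since the action is minimal, no line is invariant. Elliptic elements lie in $\ker h$, so every generating set contains a hyperbolic element, and Lemma \ref{lem:tree} applies.
\end{proof}

Now suppose that $N=\ker h$ is finitely generated, and fix $t$ with $h(t)=1$. The outer automorphism of $N$ induced by $t$ is called the \emph{monodromy}. Let $\lambda\neq1$ be an eigenvalue of its action on $H_1(N;\C)$. There is a nonzero homomorphism $\psi\colon N\to\C$ with $\psi(tut^{-1})=\lambda\psi(u)$. The formula
\begin{equation}\label{eq:affine}
ut^m\cdot z=\lambda^mz+\psi(u)\qquad(u\in N,\ m\in\Z)
\end{equation}
defines an action of $G$ on $\C$ by affine maps, with non-abelian image.

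\begin{lem}\label{lem:affine}
Put $\rho=\max(|\lambda|,|\lambda|^{-1})$. Let $x,y\in S$ act in \eqref{eq:affine} by non-commuting maps, and put $p=|h(x)|$ and $q=|h(y)|$. If $\rho^{-q}+\rho^{-p-q}<1$, then $\omega(G,S)\geq\varphi$.
\end{lem}

\begin{proof}
Replacing $x$ and $y$ by their inverses where necessary, we may assume that they multiply distances by $\rho^{-p}$ and $\rho^{-q}$. Then $y$ and $yx$ are contractions. They do not commute, so their fixed points differ.

There is a nonempty compact set $L$ with $L=yL\cup yxL$ \cite{Hu}. It contains both fixed points, so its diameter is positive. If $yL$ met $yxL$, we would have
$$\operatorname{diam}L\leq(\rho^{-q}+\rho^{-p-q})\operatorname{diam}L,$$
which is false. Thus $yL$ and $yxL$ are disjoint subsets of $L$. By ping-pong \cite[Lemma 10]{BT}, the elements $y$ and $yx$ freely generate a free monoid. Their lengths are at most $1$ and $2$, and $\varphi^{-1}+\varphi^{-2}=1$.
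\end{proof}

\section{Free-by-cyclic and surface-by-cyclic groups}

For a monodromy of a free group of finite rank, let $\Delta$ denote the characteristic polynomial of its action on first homology.

\begin{lem}\label{lem:periodic}
Let $H=N\rtimes\Z$ with $N$ free of rank $2$. If $\Delta(X)=X^2+1$, then $H\cong\langle a,b\mid a^2=b^4\rangle$. If $\Delta(X)=X^2-X+1$, then $H\cong B_3$.
\end{lem}

\begin{proof}
In both cases $\Z[X]/(\Delta)$ is a principal ideal domain. So the monodromy is conjugate in $\mathrm{Out}(N)=\mathrm{GL}(2,\Z)$ to the companion matrix of $\Delta$. Its conjugacy class determines $H$ up to isomorphism.

In the first case $H=\langle u,t\mid t^2ut^{-2}=u^{-1}\rangle$, and the relation says $(ut^2)^2=t^4$. In the second case $H=\langle u,t\mid t^2ut^{-2}=u^{-1}tut^{-1}\rangle$. With $\sigma=ut$ this is the braid relation $\sigma t\sigma=t\sigma t$.
\end{proof}

\begin{prop}\label{prop:pair}
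Let $H=\langle x,y\rangle$ admit a homomorphism to $\Z$ with free kernel $N$. Suppose that $\omega(H,\{x,y\})<\varphi$. Then $H$ is abelian, or the Klein bottle group, or $B_3$. In the last case $x^6$ and $y^6$ are central in $H$.
\end{prop}

\begin{proof}
Assume that $H$ is not abelian. It is not free, since its growth rate would then be $3$. So $N$ is the kernel of a surjection $h\colon H\to\Z$.

The group $H'\leq N$ is free, and its rank is at most $3$ by Lemma \ref{lem:young}. A nontrivial finitely generated normal subgroup of a free group has finite index. Hence $N$ has finite rank $k$, and
$$\operatorname{rank}H'-1=[N:H'](k-1).$$
If $k=1$, then $H$ is the Klein bottle group. Otherwise $(k,[N:H'])$ is $(2,1)$, $(2,2)$ or $(3,1)$. Note that $\Delta(0)=\pm1$. Also $|\Delta(1)|=[N:H']$, because $N/H'$ is the group of coinvariants of the monodromy on $H_1(N;\Z)$.

After inverting and exchanging generators, the integers $p=h(x)$ and $q=h(y)$ satisfy $0\leq p\leq q$. They are coprime.

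\smallskip
\emph{Small heights.} We first exclude $(p,q)=(0,1)$ and $(1,1)$, and also $(1,2)$ when $k=3$. In these cases one generator $t$ has $h(t)=1$. The other, $w$, has $h(w)=e$, where $e=0,1,2$ respectively. Then $N$ is the normal closure of $u=wt^{-e}$. So the classes of $t^iut^{-i}$, $0\leq i<k$, form a basis of $H_1(N;\Q)$.

Put $m=2$ if $e\leq1$, and $m=3$ if $e=2$. Let $Y$ be the graph with vertices $0,\dots,m+e-1$, with a $t$-edge from each vertex to the next, and with a $w$-edge from $i$ to $i+e$ for $0\leq i<m$. Its fundamental group has a basis with labels $t^iut^{-i}$, $0\leq i<m$. Since $m\leq k$, the graph is faithful. The pair $(V,E)$ is $(2,3)$, $(3,4)$ or $(5,7)$. Lemma \ref{lem:graph} gives the lower bounds $2$, $5/3$ and $9/5$, all greater than $\varphi$.

So $p\geq1$ and $q\geq2$, and $q\geq3$ if $k=3$.

\smallskip
\emph{The case $k=3$.} Both $\Delta(1)$ and $\Delta(-1)$ are odd, so $\Delta$ is irreducible. It has no root of modulus $1$: such a root would be non-real, and the real root would then be $\pm1$. The product of the roots is $\pm1$, so one root $\lambda$ is alone on its side of the unit circle. Hence $\rho=\max(|\lambda|,|\lambda|^{-1})$ is a Pisot number.

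By Siegel's theorem \cite{Si}, $\rho$ is at least the real root $\alpha$ of $X^3-X-1$. Therefore
$$\rho^{-q}+\rho^{-p-q}\leq\alpha^{-3}+\alpha^{-4}<\alpha^{-2}+\alpha^{-3}=1.$$
The elements $x,y$ generate $H$, so they do not commute in \eqref{eq:affine}. Lemma \ref{lem:affine} gives a contradiction.

\smallskip
\emph{The case $k=2$.} The conditions on $\Delta(0)$ and $\Delta(1)$ leave the polynomials
$$X^2-3X+1,\quad X^2-4X+1,\quad X^2\pm X-1,\quad X^2\pm2X-1,\quad X^2+1,\quad X^2-X+1.$$
All but the last two have a root of modulus $\rho\geq\varphi$. Since $\varphi^{-2}+\varphi^{-3}<1$, Lemma \ref{lem:affine} excludes them. If $\Delta=X^2+1$, then $H$ maps onto $C_2*C_4$ by Lemma \ref{lem:periodic}, contrary to \eqref{eq:mann}.

Thus $H\cong B_3$. Its quotient by the centre is $C_2*C_3$, which acts on its Bass--Serre tree with no invariant line. By Lemma \ref{lem:tree}, both $x$ and $y$ are elliptic. So their sixth powers are central.
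\end{proof}

A generating set can consist of elements any two of which generate one of the exceptional groups. The next proposition deals with this possibility. By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least $2$. Its subgroups of infinite index are free, and those of finite index need at least four generators.

\begin{prop}\label{prop:fibred}
Let $S$ be a finite generating set of $G$, and let $h\colon G\to\Z$ be onto with kernel $N$.
\begin{enumerate}
\item If $N$ is free and $\omega(G,S)<\varphi$, then $G$ is $\Z$, $\Z^2$, the Klein bottle group or $B_3$.
\item If $N$ is a surface group, then $\omega(G,S)\geq3/2$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat both parts together, assuming in (2) that $\omega(G,S)<3/2$. If $N$ is cyclic there is nothing to prove, so let $N$ be non-abelian. Then $N$ has trivial centre and no infinite cyclic normal subgroup, and its virtually abelian subgroups are cyclic.

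Let $H=\langle x,y\rangle$ with $x,y\in S$. Suppose that $N\cap H$ is not free. Then it is a surface group, and $H'$ is a nontrivial normal subgroup of it. So $H'$ is a surface group or is free of infinite rank. Any three of its elements generate a free group, and Lemma \ref{lem:young} gives $\omega(G,S)\geq3/2$, a contradiction. Hence Proposition \ref{prop:pair} applies to every pair of elements of $S$.

In the Klein bottle group $\langle u,t\mid tut^{-1}=u^{-1}\rangle$, the element $u^it^j$ has central square if $j$ is odd or $i=0$. Otherwise none of its nontrivial powers is central. Every homomorphism from this group to $\Z$ kills $u$.

Choose $x\in S$ with $h(x)$ odd. If $x$ belongs to a Klein bottle subgroup, its exponent $j$ there is odd. So in all cases $x^6$ commutes with every element of $S$, and $G$ has nontrivial centre.

The centralizer of $N$ is a normal subgroup on which $h$ is injective, so it equals the centre. It is generated by an element $\zeta$ with $h(\zeta)=n>0$, and $n$ is the order of the monodromy.

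We claim that $n$ divides $6$. Let $y\in S$ and put $g=y^n\zeta^{-h(y)}\in N$. Take any $v\in S$. If $\langle y,v\rangle$ is abelian or $B_3$, then $v$ commutes with $y^6$, hence with $g^6$. If it is the Klein bottle group, then $\langle y,v,\zeta\rangle$ is virtually abelian. Its intersection with $N$ is then a cyclic normal subgroup containing $g$, so $vgv^{-1}=g^{\pm1}$. Thus $\langle g^6\rangle$ is normal in $G$, which forces $g=1$.

So $y^n$ is central. It follows that $y^2$ is central in every Klein bottle group $\langle y,v\rangle$, and therefore $y^6$ is central in $G$. Hence $n$ divides $6h(y)$ for all $y\in S$. This proves the claim.

The group $Q=G/\langle\zeta\rangle$ contains $N$ with index $n$. In particular $N$ is finitely generated and $\beta_1^{(2)}(Q)=-\chi(N)/n$. By \eqref{eq:lpv},
$$\omega(G,S)\geq1-2\chi(N)/n.$$
The right side is at least $5/3$ unless $\chi(N)=-1$ and $n=6$. So $N$ is free of rank $2$, which proves (2). In (1), the monodromy is an element of order $6$ of $\mathrm{GL}(2,\Z)$. Its characteristic polynomial is $X^2-X+1$, and $G\cong B_3$ by Lemma \ref{lem:periodic}.
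\end{proof}

\section{Proof of Theorem \ref{thm:gap}}

Suppose that $\omega(G,S)<\varphi$ for some $S$. Case (b) is Proposition \ref{prop:fibred}(1), and we reduce the other two cases to it.

In case (a), the group $G$ is finitely presented and has a surjection $h$ onto $\Z$. By Lemma \ref{lem:hnn}, the kernel is finitely generated. It is known that a finitely generated normal subgroup with quotient $\Z$ in a group of positive deficiency is free. This is Kochloukova's theorem \cite{Ko}, combined with results of Bieri \cite{Bi} and Hillman \cite[Chapter 2]{Hi}. So $G$ satisfies (b).

In case (c), we use three properties of torsion-free one-relator groups. They have cohomological dimension at most $2$, by Lyndon's identity theorem. Their nontrivial finitely generated subgroups map onto $\Z$, by the theorem of Brodski\u{\i} and Howie \cite{Ho}. Their finitely generated subgroups are finitely presented, by the theorem of Jaikin-Zapirain and Linton \cite{JL}.

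So $G$ is finitely presented and has a surjection $h$ onto $\Z$. By Lemma \ref{lem:hnn} the kernel is finitely generated, hence finitely presented. In a finitely generated group of cohomological dimension at most $2$, a finitely presented normal subgroup of infinite index is free \cite{Bi}. Again $G$ satisfies (b). \qed

\section{Proof of Theorem \ref{thm:rank}}

Suppose first that $w$ is a proper power, say $w=w_0^k$ with $k\geq2$ maximal. Then $\beta_1^{(2)}(G)=n-1-1/k$ by \cite{DL}, and \eqref{eq:lpv} gives $\Omega(G)\geq2n-2$.

Otherwise $G$ is torsion-free, and $\Z G$ embeds in a division ring by the theorem of Lewin and Lewin \cite{LL}. So it suffices to prove the following statement, with $d=n-1$.

\begin{prop}\label{prop:division}
Let $G$ have a finite presentation with $d$ more generators than relators, where $d\geq2$. Suppose that $\Z G$ embeds in a division ring $R$. If $G$ is not free of rank $d$, then $\Omega(G)\geq2d$.
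\end{prop}

\begin{proof}
Note that $G$ is torsion-free. Let $I$ be the augmentation ideal, and consider the left vector space $W=R\otimes_{\Z G}I$. The cellular chain complex of the universal cover of the presentation complex gives a presentation of $I$ with $d$ more generators than relations. So $\dim W\geq d$.

Put $\delta(g)=1\otimes(g-1)$. Then $\delta(g)\neq0$ for $g\neq1$, since multiplication maps $\delta(g)$ to $g-1\in R$. If $S$ generates $G$, then $\delta(S)$ spans $W$.

An integral $1$-chain of the Cayley graph is a family $(a_s)_{s\in S}$ of elements of $\Z G$, where $a_s$ records the coefficients of the edges labelled $s$. Its boundary is $\sum a_s(s-1)$. So every cycle gives a linear relation $\sum a_s\delta(s)=0$. In particular, a part of $S$ whose image under $\delta$ is linearly independent freely generates a free group. If $\dim W>d$, this gives $\omega(G,S)\geq2d+1$.

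Assume therefore that $\dim W=d$. Among the subsets $S_0\subset S$ which $\delta$ maps bijectively to a basis, choose one with $\langle S_0\rangle$ maximal under inclusion. As $G$ is not free of rank $d$, there is $s\in S\setminus\langle S_0\rangle$. Write
$$\delta(s)=\sum_{x\in J}r_x\delta(x),\qquad \emptyset\neq J\subset S_0,\quad r_x\neq0.$$
Let $\Gamma$ be the Cayley graph of $\langle S_0,s\rangle$ with respect to $S_0\cup\{s\}$. It is a simple graph of degree $2d+2$. Every cycle of $\Gamma$ gives a multiple of the displayed relation. Hence
\begin{equation}\label{eq:labels}
\text{the set of labels of every nonzero cycle of }\Gamma\text{ is exactly }J\cup\{s\}.
\end{equation}

\smallskip
\emph{The case $|J|\geq2$.} Let $Y$ be a finite subgraph of $\Gamma$. By \eqref{eq:labels}, a cycle in $Y$ is determined by its coefficients on the edges with any one label from $J\cup\{s\}$. There are at least three such labels. So $Y$ has at least $3b_1(Y)$ edges, where $b_1$ is the first Betti number.

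Let $B$ be the subgraph induced on a ball about the identity, with $V$ vertices and $E$ edges. Suppose that the next sphere has $\sigma$ vertices and is joined to $B$ by $\sigma+c$ edges. Form $Y$ by adding to $B$ those vertices of this sphere which have at least two neighbours in $B$, together with the edges to these neighbours.

A vertex with $j\geq2$ such neighbours adds $j-1$ to the Betti number, and it adds $j\leq2(j-1)$ edges. So $b_1(Y)=E-V+1+c$, and $Y$ has at most $E+2c$ edges. The inequality above gives $2E+c\leq3V$. Summing the degrees over $B$, we get
$$(2d+2)V=2E+\sigma+c\leq3V+\sigma.$$
Thus $V+\sigma\geq2dV$. Each ball is at least $2d$ times as large as the preceding one, and $\omega(G,S)\geq2d$.

\smallskip
\emph{The case $J=\{x\}$.} Put $K=\langle x,s\rangle$ and $F=\langle S_0\setminus\{x\}\rangle$. We claim that they generate their free product. Otherwise some alternating product of nontrivial elements is trivial. Represent each factor by an embedded path with labels in the generators of its own subgroup. The resulting closed path is reduced, so it has a subpath which is an embedded circuit. By \eqref{eq:labels}, this circuit has labels in $\{x,s\}$. It therefore lies within a single factor, which is impossible.

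We have $s\notin\langle x\rangle$. Also $x\notin\langle s\rangle$, since otherwise exchanging $x$ for $s$ would enlarge $\langle S_0\rangle$. Let $U=\{1,x^{\pm1},s^{\pm1}\}$.

For finite subsets $A,A'$ of a torsion-free group, each with at least two elements, Kemperman's inequality gives $|AA'|\geq|A|+|A'|-1$. By the theorem of Brailovsky and Freiman \cite{BF}, equality forces $A=\{a,ag,\dots,ag^{|A|-1}\}$ for some $a$ and $g$. If the symmetric set $U\ni1$ had this form, it would be $\{1,g^{\pm1},g^{\pm2}\}$, which we have excluded.

Hence $|U^r|-|U^{r-1}|\geq5$ for $r\geq2$. This difference is even, because inversion has no fixed point on a sphere of positive radius. So the spheres of $K$ have $4$ elements at radius $1$, and at least $6$ elements at every larger radius.

The products $kf$, with $k\in K\setminus\{1\}$ and $f\in F\setminus\{1\}$, freely generate a free monoid. The group $F$ is free of rank $d-1$. At $z=1/(2d)$, the sum in Lemma \ref{lem:monoid} is at least
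$$\Big(4z+\frac{6z^2}{1-z}\Big)\frac{2(d-1)z}{1-(2d-3)z}=\frac{4d+1}{d(2d-1)}\cdot\frac{2(d-1)}{3}=1+\frac{(2d+1)(d-2)}{3d(2d-1)}\geq1.$$
So $\omega(G,S)\geq2d$ in this case too.
\end{proof}

\section{Proof of Theorem \ref{thm:manifold}}

Let $M$ be the manifold. We may fill its spherical boundary components with balls. If some boundary remains, then $M$ is homotopy equivalent to a finite $2$-complex and $\chi(M)=\chi(\partial M)/2\leq0$. So $G$ has positive deficiency, and Theorem \ref{thm:gap} applies.

Let $M$ be closed, and let $h\colon G\to\Z$ be onto. By Lemma \ref{lem:hnn} we may assume that the kernel $N$ is finitely generated. It is nontrivial, since $G\not\cong\Z$. A nontrivial free product has no nontrivial finitely generated normal subgroup of infinite index. So $M$ is irreducible, by the Poincar\'e conjecture. By Stallings' theorem \cite{St}, $M$ fibres over the circle, and $N$ is the fundamental group of the fibre, a closed orientable surface. If its genus is at least $2$, Proposition \ref{prop:fibred}(2) applies.

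Otherwise $N=\Z^2$ and the monodromy lies in $\mathrm{SL}(2,\Z)$. Its trace has absolute value at least $3$, since $G$ is not virtually nilpotent. So it has an eigenvalue of modulus $\rho>2$.

Let $S$ generate $G$, and choose $y\in S$ with $h(y)\neq0$. In the action \eqref{eq:affine}, the element $y$ has a single fixed point. The image of $G$ is not abelian, so some $x\in S$ moves this point and does not commute with $y$ in the action. Since $2/\rho<1$, Lemma \ref{lem:affine} gives $\omega(G,S)\geq\varphi$. \qed

\section{Examples}

We first check that the bounds are attained.

\begin{prop}\label{prop:examples}
We have $\Omega(B_3)=\sqrt2$ and $\Omega(\langle a,b\mid a^2=b^4\rangle)=\varphi$. For $n\geq3$ we have $\Omega(\langle x_1,\dots,x_n\mid x_1^2\rangle)=2n-2$.
\end{prop}

\begin{proof}
Let $G=\langle a,b\mid a^2=b^m\rangle$ with $m\in\{3,4\}$, and let $Q=G/\langle a^2\rangle=C_2*C_m$. The lower bounds follow from \eqref{eq:mann}.

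For the upper bounds, define $h\colon G\to\Z$ by $h(a)=m$ and $h(b)=2$. An element of $G$ is determined by its images in $Q$ and in $\Z$. So
$$F_{G,\{a,b\}}(r)\leq(2mr+1)F_{Q,\{a,b\}}(r).$$
Normal forms in $Q$ alternate between $a$ and nontrivial powers of $b$. Hence $1/\omega(Q,\{a,b\})$ is the positive root of $2z^2=1$ for $m=3$, and of $2z^2+z^3=1$ for $m=4$. These roots are $1/\sqrt2$ and $1/\varphi$.

The last group is not free, so Theorem \ref{thm:rank} gives the lower bound. Its Cayley graph, with double edges identified, is the regular tree of degree $2n-1$. This gives the upper bound.
\end{proof}

The hypotheses on the deficiency and on the homology cannot be dropped. The group
$$G=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle$$
has as many relators as generators. It is the fundamental group of the Brieskorn homology sphere $\Sigma(2,3,7)$ \cite{Mi}, and it is generated by $a$ and $b$. Its quotient by the central subgroup $\langle a^2\rangle$ is the hyperbolic triangle group $Q=\langle a,b\mid a^2,b^3,(ab)^7\rangle$. So $G$ has exponential growth.

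The three relators of $Q$ represent powers of $a^2$ in $G$. By the linear isoperimetric inequality in $Q$, the ball of radius $r$ in $G$ meets each coset of $\langle a^2\rangle$ in $O(r)$ elements. Hence $\omega(G,\{a,b\})=\omega(Q,\{a,b\})$.

Shortest words in $Q$ may be taken to alternate between $a$ and $b^{\pm1}$. They avoid $(ab)^4$, which equals the shorter word $(b^{-1}a)^3$. The sequences of signs which avoid a given block grow at a rate less than $2$. Therefore $\Omega(G)<\sqrt2$.

\end{document}
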